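\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Classification of quantized Poisson homogeneous spaces]
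{Quantum moment maps and the classification of quantized Poisson homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex semisimple Lie algebra. We prove that every action of $U_\hbar(\g)$ on a deformation quantization of a smooth irreducible variety has, on a dense open set, a canonical quantum moment map, whose type is a generalized Belavin-Drinfeld triple. We deduce a quantum version of the theorems of Drinfeld and Karolinsky: near a generic point, every equivariant quantization of a Poisson homogeneous space, with arbitrary stabilizer, is a quotient of an algebra from an explicit list. These quotients are parametrized by the solutions of finitely many equations, which are controlled by the cohomology of the stabilizer. We also prove a rationality theorem, which gives the moment map for all finitely generated coideal subalgebras of $\cO_q(G)$, $q$ transcendental.
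\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the classification of equivariant quantizations of Poisson homogeneous spaces of a semisimple group $G$, equipped with its standard Poisson-Lie structure. The classical problem is solved. By \cite{Dr}, these spaces correspond locally to Lagrangian subalgebras of $\g\oplus\g$, and by \cite{Ka} (see also \cite{EL}), such subalgebras are described by generalized Belavin-Drinfeld triples and Lagrangian subspaces of a Cartan subalgebra.

On the quantum side, the known results concern particular families. Quantizations were constructed for split spaces in \cite{EK}, for Belavin-Drinfeld structures in \cite{ESS}, and for $G/L$, with $L$ a Levi subgroup or the fixed group of an automorphism, in \cite{DGS,EE,EEM,KST,Ho1}. Classifications are available for reductive stabilizers of maximal rank (\cite{DGS,DO}; see \cite{Ho2} for a nonformal result) and for symmetric spaces (\cite{DNTY}). In \cite{EEM}, Section 7, the quantizations constructed in that paper are shown to be quotients of the quantized dual group $G^*$. We prove that a statement of this kind holds for every quantization of every Poisson homogeneous space, once $G^*$ is allowed to vary in an explicit family.

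In Section \ref{s1}, we describe the actions of $U_\hbar(\g)$ in which the generators $E_i,F_i$ act by twisted commutators with elements $x_i,y_i$.

In Section \ref{s2}, we show that on a dense open set, \emph{every} action on a deformation quantization has this form (Theorem \ref{thm:moment}). The elements $x_i,y_i$ are unique, and their commutation relations single out a generalized Belavin-Drinfeld triple. The action need not be transitive, and no classical moment map is assumed to exist. When the triple is the identity of the Dynkin diagram, one gets a quantum moment map of the usual kind (\cite{Lu1,Sa}). For quantum tori, a related result on skew derivations is proved in \cite{Jo}.

In Section \ref{s3}, we construct a family of algebras $Z(W,c)$ and prove a PBW theorem for them. Here $W$ is a Lagrangian submodule and $c$ is a matrix supported on a triple. Algebras of this type with diagonal $c$ are used in \cite{DC,DCN,Ho1}, and similar relations occur in the theory of cleft objects of $U_q(\g)$ (\cite{Ma}).

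Section \ref{s4} contains the classification. The quantized formal neighborhoods of generic points of Poisson homogeneous spaces are exactly the quantized $\g$-orbits in the algebras $Z(W,c)$ (Theorem \ref{thm:class}). For fixed $(W,c)$, the quantizations of an orbit with stabilizer $\fk$ depend on at most $\dim H^1(\fk)$ formal parameters, and the obstructions lie in $H^2(\fk)$ (Theorem \ref{thm:orbits}). We do not compute these obstructions when $H^2(\fk)\neq0$.

In Section \ref{s5}, we prove that $x_i,y_i$ are ratios of regular functions on the quantum space, provided there are enough such functions. As a consequence, the moment map exists at transcendental values of $q$ for all finitely generated coideal subalgebras of $\cO_q(G)$. The classification itself is proved only in the formal setting.

In Section \ref{s6}, we relate our parameters to Lagrangian subalgebras, and we compare our results with \cite{EEM}.

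\section{Twisted commutators: general facts} \label{s1}

In this section, we fix the notation and find the conditions under which twisted commutators define an action of $U_\hbar(\g)$.

\subsection{Notation}

Set $R=\CC[[\eps]]$, $\hbar=\eps^m$ and $q=e^\hbar$, where $m\geq1$ is fixed. (Values $m>1$ are needed only for Corollary \ref{cor:coideal}.) Let $\ft\subset\g$ be a Cartan subalgebra, identified with $\ft^*$ by an invariant form $(-,-)$. Let $\alpha_1,\ldots,\alpha_r$ be the simple roots and $(a_{ij})$ the Cartan matrix. We assume that the $d_i=(\alpha_i,\alpha_i)/2$ are positive integers. Set $\ft_R=\ft\otimes R$, $\theta_i=q^{d_i}-q^{-d_i}$, $K_\mu=e^{\hbar\mu}$ for $\mu\in\ft_R$, and $K_i=K_{\alpha_i}$. For $i\neq j$, the Serre polynomial is
$$
S_{ij}(u)=\sum_k(-1)^k\begin{bmatrix}1-a_{ij}\\k\end{bmatrix}_{q^{d_i}}u_i^{1-a_{ij}-k}u_ju_i^k .
$$

The algebra $U=U_\hbar(\g)$ is topologically generated over $R$ by $\ft$ and elements $E_i,F_i$ of weights $\alpha_i,-\alpha_i$, with the relations
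\begin{equation}\label{U}
S_{ij}(E)=S_{ij}(F)=0,\qquad E_iF_j-q^{-(\alpha_i,\alpha_j)}F_jE_i=\delta_{ij}(K_i^2-1)/\theta_i .
\end{equation}
The elements of $\ft$ are primitive, $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$ and $\Delta(F_i)=F_i\otimes1+K_i\otimes F_i$. Thus our $F_i$ is the usual generator multiplied by $K_i$.

We use two forms of the primitivity of the Serre polynomials (\cite{L}, Section 1.4).

(S1) If $v_ju_i=q^{(\alpha_i,\alpha_j)}u_iv_j$ for all $i,j$, then $S_{ij}(u+v)=S_{ij}(u)+S_{ij}(v)$. The same holds with $q^{-1}$ in place of $q$.

(S2) Let $\partial_i$ (resp., $\partial_i'$) be the operator on the free algebra in $u_1,\ldots,u_r$ which deletes a letter $u_i$ in all possible ways, with coefficient $q^{-(\alpha_i,\beta)}$, where $\beta$ is the sum of the simple roots attached to the letters on its left (resp., right). Then $\partial_i$ and $\partial_i'$ kill all the $S_{kl}(u)$.

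An $R$-algebra $A$ will be called \emph{quasi-commutative} if it is torsion free, $\eps$-adically complete, and $[A,A]\subset\hbar A$. Then $\hbar^{-1}[-,-]$ induces a Poisson bracket on $\bar A=A/\eps A$. We denote the bivector by $\pi$ and set $X_f=\{f,-\}$.

\subsection{Normal elements}

Let $\ft$ act on a quasi-commutative algebra $A$ by commuting derivations. Then the $K_\mu$ are automorphisms of $A$. An element $u$ has \emph{weight} $\gamma\in\ft_R$ if $h(u)=(h,\gamma)u$ for all $h\in\ft$. Set
$$
\ad_\mu(u)(a)=ua-K_\mu(a)u .
$$
The operator $D=\ad_\mu(u)$ is a $K_\mu$-derivation, i.e., $D(ab)=D(a)b+K_\mu(a)D(b)$, and it is divisible by $\hbar$.

\begin{definition}
{\it An element $u\in A$ is normal of type $(\mu,\gamma)\in\ft_R\oplus\ft_R$ if it has weight $\gamma$ and $\ad_\mu(u)=0$.}
\end{definition}

We equip $\ft_R\oplus\ft_R$ with the form $\langle(\mu,\gamma),(\mu',\gamma')\rangle=(\mu,\gamma')+(\mu',\gamma)$.

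\begin{lemma}\label{lem:normal}
If $A$ is a domain and $u,u'$ are nonzero normal elements of types $w,w'$, then $\langle w,w'\rangle=0$. In particular, a normal element of nonisotropic type is zero.
\end{lemma}

{\em Proof.} We have $uu'=q^{(\mu,\gamma')}u'u=q^{\langle w,w'\rangle}uu'$. \hfill\qed\medskip

Set $w_{ij}=(\alpha_i+\alpha_j,\alpha_i-\alpha_j)$. Then
\begin{equation}\label{wij}
\langle w_{ij},w_{kl}\rangle=2(\alpha_i,\alpha_k)-2(\alpha_j,\alpha_l).
\end{equation}
A \emph{generalized Belavin-Drinfeld triple} is a bijection $\tau:\Gamma_1\to\Gamma_2$ between subsets of $\{1,\ldots,r\}$, such that $(\alpha_{\tau i},\alpha_{\tau k})=(\alpha_i,\alpha_k)$. Two simple roots have a positive scalar product only if they are equal. Hence, by (\ref{wij}), a set of pairs $(i,j)$ is the graph of such a triple iff the corresponding $w_{ij}$ span an isotropic subspace.

\subsection{Actions by twisted commutators}

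Let $x_i,y_i\in A$ have weights $\alpha_i,-\alpha_i$. Define $z_{ij}\in A$ by
\begin{equation}\label{z}
x_iy_j-q^{-(\alpha_i,\alpha_j)}y_jx_i=\theta_i(z_{ij}-\delta_{ij}),
\end{equation}
and define operators on $A$ by
\begin{equation}\label{inner}
E_i=\theta_i^{-1}\ad_{\alpha_i}(x_i),\qquad F_i=\theta_i^{-1}\ad_{\alpha_i}(y_i).
\end{equation}

\begin{proposition}\label{prop:inner}
Assume that $A$ is a domain. Formulas (\ref{inner}) extend the action of $\ft$ to a $U$-module algebra structure iff
\begin{equation}\label{rels}
S_{ij}(x)=S_{ij}(y)=0\ \ (i\neq j),\quad\text{and each $z_{ij}$ is normal of type $w_{ij}$.}
\end{equation}
\end{proposition}

{\em Proof.} Let $\ell(a),\rho(a)$ be the left and right multiplications by $a$. Set $x_i'=-\rho(x_i)K_i$ and $y_i'=-\rho(y_i)K_i$, so that $\theta_iE_i=\ell(x_i)+x_i'$ and $\theta_iF_i=\ell(y_i)+y_i'$. If $u$ has weight $\gamma$, then $x_j'\ell(u)=q^{(\alpha_j,\gamma)}\ell(u)x_j'$, and likewise for $y_j'$. By (S1), we get $S_{ij}(\theta E)=\ell(S_{ij}(x))+S_{ij}(x')$.

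Let $\beta=(1-a_{ij})\alpha_i+\alpha_j$. The pairwise scalar products of the $2-a_{ij}$ simple roots in this sum add up to zero. So no power of $q$ appears when the $K$'s are moved to the right in $S_{ij}(x')$. Reversing the words multiplies $S_{ij}$ by $(-1)^{1-a_{ij}}$. Therefore
\begin{equation}\label{id1}
S_{ij}(\theta E)=\ell(S_{ij}(x))-\rho(S_{ij}(x))K_\beta ,
\end{equation}
and the same identity holds for $F$ and $y$.

In the $q$-commutator of $\ell(x_i)+x_i'$ and $\ell(y_j)+y_j'$, the cross terms cancel. The other two terms give
\begin{equation}\label{id2}
\theta_j\big(E_iF_j-q^{-(\alpha_i,\alpha_j)}F_jE_i\big)-\delta_{ij}(K_i^2-1)=\ell(z_{ij})-\rho(z_{ij})K_{\alpha_i+\alpha_j}.
\end{equation}
So (\ref{U}) holds iff $S_{ij}(x)$, $S_{ij}(y)$, $z_{ij}$ are normal of types $(\beta,\beta)$, $(\beta,-\beta)$, $w_{ij}$. The first two types are not isotropic, so Lemma \ref{lem:normal} applies to them. \hfill\qed\medskip

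\section{The quantum moment map} \label{s2}

We now prove that, generically, there are no other actions. The proof rests on the fact that $E_i$ and $F_i$ have nonzero weight with respect to the element $\alpha_i\in\ft$ which twists their Leibniz rule.

\subsection{A vanishing lemma}

Let $\cO$ be a Poisson algebra, which is either a formal power series ring or the function ring of a smooth affine variety. Assume that $\pi$ has constant rank. Let $\mu$ be a Poisson vector field, which is either everywhere or nowhere tangent to the symplectic leaves. For $f\in\cO$, set $\delta f=X_f-f\mu$.

\begin{lemma}\label{lem:van}
Let $\nu\in\CC^\times$. Let $v$ be a vector field and $\varphi\in\cO$, such that $[\mu,v]-\nu v=\delta\varphi$ and
\begin{equation}\label{cocycle}
v\{a,b\}=\{va,b\}+\{a,vb\}+\mu(a)v(b)-\mu(b)v(a)
\end{equation}
for all $a,b\in\cO$. Then there is a unique $f\in\cO$ such that $v=\delta f$ and $\varphi=\mu(f)-\nu f$.
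\end{lemma}

{\em Proof.} Set $(\lambda,\lambda')=(1,0)$ if $\mu$ is tangent to the leaves, and $(\lambda,\lambda')=(0,1)$ otherwise. Then $\kappa=\lambda\nu+\lambda'$ is nonzero.

Assume first that $\cO$ is a power series ring. There exists $\xi\in\cO$ with $X_\xi=\lambda\mu$ and $\mu(\xi)=\lambda'$. In the tangent case, this is the Poincar\'e lemma along the leaves. In the other case, $\mu$ induces a nonvanishing vector field on the space of leaves, and $\xi$ is a Casimir function rectifying it.

Setting $a=\xi$ in (\ref{cocycle}), we get $-\lambda[\mu,v]-\lambda'v=\delta(v\xi)$. Hence $v=\delta f$, where
$$
f=-\kappa^{-1}\big(v(\xi)+\lambda\varphi\big).
$$
Since $\mu(\xi)$ is constant, we have $(\mu-\nu)(v\xi)=(\delta\varphi)(\xi)=-\lambda\mu(\varphi)-\lambda'\varphi$. It follows that $(\mu-\nu)f=\varphi$.

For either kind of $\cO$, the constant rank assumption provides a $1$-form $\eta$ such that $\eta(\mu)=\lambda'$ and $\eta(X_a)=-\lambda\mu(a)$ for all $a$. Any solution $f$ satisfies $\eta(v)=-\kappa f-\lambda\varphi$, which proves uniqueness. In the affine case, this formula defines a regular function $f$. It coincides with the formal solution at each point, so it is a solution. \hfill\qed\medskip

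\subsection{Existence of the moment map}

Let $X$ be a smooth irreducible variety. An \emph{equivariant quantization} of $X$ is a sheaf $A$ of quasi-commutative $U$-module algebras on $X$, with compatible identifications $A(V)/\eps A(V)=\cO(V)$ for affine open $V\subset X$. It induces a Poisson structure and an action of $\g$ on $X$, and $\ft$ preserves $\pi$.

Let $X^0\subset X$ be a dense open set on which $\pi$ has constant rank and each vector field $\alpha_i\in\ft$ is everywhere or nowhere tangent to the leaves. Such a set exists, and the conditions involve only the classical limit.

\begin{theorem}\label{thm:moment}
Let $A$ be an equivariant quantization of $X$.

1) There exist unique $x_i,y_i\in A(X^0)$ of weights $\alpha_i,-\alpha_i$, such that the action of $E_i,F_i$ on $A_{|X^0}$ is given by (\ref{inner}).

2) These elements satisfy (\ref{rels}).

3) The set $\{(i,j)\,|\,z_{ij}\neq0\}$ is the graph of a generalized Belavin-Drinfeld triple.

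\noindent The same holds for a quasi-commutative $U$-module algebra whose reduction is a power series ring satisfying the conditions imposed on $X^0$.
\end{theorem}

We call $(x_i,y_i)$ the \emph{quantum moment map} of $A$.

\medskip

{\em Proof.} The difference of two choices of $x_i$ (resp., $y_i$) is normal of type $(\alpha_i,\alpha_i)$ (resp., $(\alpha_i,-\alpha_i)$), hence is zero. So local solutions glue, and we may assume that $A$ is an algebra whose reduction $\cO$ is as in Lemma \ref{lem:van}.

Set $\mu=\alpha_i$. Let $(D_0,\gamma)$ be $(E_i,\alpha_i)$ or $(F_i,-\alpha_i)$, and set $\nu=(\mu,\gamma)\neq0$. Write $\hat\delta u=\hbar^{-1}\ad_\mu(u)$; this operator reduces to $\delta\bar u$ modulo $\eps$. Call \emph{cocycle} a pair $(D,\phi)$, where $D$ is a $K_\mu$-derivation, $\phi\in A$, and $[\mu,D]-\nu D=\hat\delta\phi$. The pair $(D_0,0)$ is a cocycle. So is $(\hat\delta u,\mu(u)-\nu u)$ for any $u\in A$; we call it the coboundary of $u$.

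A $K_\mu$-derivation satisfies
\begin{equation}\label{Dbracket}
D[a,b]=[Da,b]+[a,Db]+(K_\mu-1)(a)D(b)-(K_\mu-1)(b)D(a).
\end{equation}
Dividing by $\hbar$, we see that the reduction of a cocycle satisfies the assumptions of Lemma \ref{lem:van}. Therefore each cocycle is the sum of a coboundary and of $\eps$ times a cocycle. By completeness, there exists $u\in A$ with $D_0=\hat\delta u$ and $\mu(u)=\nu u$.

Let $h\in\ft$ and $u'=h(u)-(h,\gamma)u$. Since $D_0$ has weight $\gamma$, we have $\hat\delta u'=0$. Also $\mu(u')=\nu u'$. So $u'^2=K_\mu(u')u'=q^\nu u'^2$, and $u'=0$. Thus $u$ has weight $\gamma$, and $(\theta_i/\hbar)u$ is the required element.

This proves 1). Then 2) follows from Proposition \ref{prop:inner}, and 3) from Lemma \ref{lem:normal} and (\ref{wij}). \hfill\qed\medskip

\begin{example}
If the triple is the identity of $\{1,\ldots,r\}$, then $E_i\mapsto x_i/\theta_i$, $F_i\mapsto y_i/\theta_i$, $K_i^2\mapsto z_{ii}$ respects (\ref{U}), and (\ref{inner}) is the adjoint action.
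\end{example}

\begin{example}
Let $\g={\mathfrak{sl}}_2$, $d_1=1$, and let $A=\CC[u^{\pm1}][[\eps]]$ be commutative, with $u$ of weight $\alpha_1$. The elements $x=u$, $y=-qu^{-1}$ satisfy (\ref{z}) with $z=0$. They define the action of $U$ on the projective line by $q$-difference operators. Here the triple is empty, and the moment map has poles outside $X^0=\CC^\times$.
\end{example}

\begin{remark}
The undeformed algebra $U(\g)$ has no such property: it acts on the commutative algebra of functions on any $G$-variety, where all commutators vanish.
\end{remark}

\begin{remark}\label{rem:generic}
The classical limit of (\ref{inner}) is $2d_ie_i=X_{x_i}-x_i\alpha_i$, $2d_if_i=X_{y_i}-y_i\alpha_i$. The $\cO$-module spanned by $\ft$ and the Hamiltonian vector fields is a Lie algebra, so it contains the image of $\g$. Hence $\g\cdot p\subset\operatorname{Im}(\pi_p)+\ft\cdot p$ for all $p\in X^0$.
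\end{remark}

\section{The algebras $Z(W,c)$} \label{s3}

In this section, we construct the algebras which receive no more relations than those found above, together with Cartan variables.

\subsection{Definition}

\begin{definition}
{\it A datum is a pair $(W,c)$, where $W\subset\ft_R\oplus\ft_R$ is a Lagrangian direct summand and $c=(c_{ij})$ is an $r\times r$ matrix over $R$, such that $w_{ij}\in W$ whenever $c_{ij}\neq0$.}
\end{definition}

By (\ref{wij}), the support of $c$ is the graph of a generalized Belavin-Drinfeld triple.

Let $\cT_W$ be the algebra of formal series in generators $\xi(w)$, which depend $R$-linearly on $w\in W$, with relations
$$
[\xi(\mu,\gamma),\xi(\mu',\gamma')]=\hbar(\mu,\gamma').
$$
The right side is antisymmetric because $W$ is isotropic. Let $\sigma_i$ be the automorphism $\xi(\mu,\gamma)\mapsto\xi(\mu,\gamma)-\hbar(\mu,\alpha_i)$ of $\cT_W$. Let $Z'$ be the $\CC((\eps))$-algebra generated by $\cT_W[\eps^{-1}]$ and the $x_i,y_i$, with relations
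\begin{gather*}
x_i\phi=\sigma_i(\phi)x_i,\quad \phi y_i=y_i\sigma_i(\phi)\quad(\phi\in\cT_W),\qquad S_{ij}(x)=S_{ij}(y)=0,\\
x_iy_j-q^{-(\alpha_i,\alpha_j)}y_jx_i=\theta_i(z_{ij}-\delta_{ij}),\qquad z_{ij}:=c_{ij}e^{\xi(w_{ij})}.
\end{gather*}
Here $z_{ij}=0$ if $c_{ij}=0$.

We let $\ft$ act by derivations, so that $x_i,y_i$ have weights $\alpha_i,-\alpha_i$ and $h(\xi(\mu,\gamma))=(h,\gamma)$. Then $[\xi(\mu,\gamma),a]=\hbar\mu(a)$ for all $a$. So $e^{\xi(w)}$ is normal of type $w$, and (\ref{rels}) holds.

Let $U^+$ be the $\CC((\eps))$-algebra with generators $x_i$ and the Serre relations. The ordered monomials in the root vectors, suitably rescaled, span an $R$-subalgebra $\cN^+\subset U^+$, which is commutative modulo $\hbar$ (\cite{DP}, Section 12). Its reduction is a polynomial ring $\CC[N^+]$, with one variable for each positive root.

The linear part of the bracket of $\CC[N^+]$ is the bracket of the positive nilpotent subalgebra of $\g$. So the $x_i$ generate $\CC[N^+]$ as a Poisson algebra. Applying Nakayama's lemma in each weight, we see that $\cN^+$ is the smallest $R$-subalgebra containing the $x_i$ and stable under $\hbar^{-1}[-,-]$. By (S2), the operators $\partial_i,\partial_i'$ act on $U^+$. By (\ref{Dbracket}) and its mirror image, they preserve $\cN^+$. We define $\cN^-\subset U^-$ and $N^-$ in the same way, using the $y_i$.

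\subsection{The PBW theorem}

\begin{proposition}\label{prop:PBW}
The product map $\cN^-\otimes_R\cT_W\otimes_R\cN^+\to Z'$ is injective. Its image $Z=Z(W,c)$ is a subalgebra, and $[Z,Z]\subset\hbar Z$.
\end{proposition}

{\em Proof.} First omit the Serre relations, and use the other relations to move the $y$'s to the left and the $x$'s to the right. The only nontrivial ambiguity is $x_i\phi y_j$. It is resolvable iff $z_{ij}\sigma_j(\phi)=\sigma_i(\phi)z_{ij}$, and this holds because $\langle w_{ij},W\rangle=0$ when $c_{ij}\neq0$. By the diamond lemma, we get a triangular decomposition with free outer factors.

In this algebra, let $P(y)$ be a polynomial of weight $-\beta$ and $Q(x)$ a polynomial of weight $\beta$. The normality of the $z_{ij}$ gives
\begin{align*}
x_iP-q^{-(\alpha_i,\beta)}Px_i&=\theta_i\Big(\sum_jq^{-(\alpha_i,\beta-\alpha_j)}(\partial_j'P)z_{ij}-\partial_iP\Big),\\
Qy_j-q^{-(\alpha_j,\beta)}y_jQ&=\sum_i\theta_iq^{-(\alpha_j,\beta-\alpha_i)}z_{ij}(\partial_iQ)-\theta_j\partial_j'Q .
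\end{align*}
By (S2), the $S_{kl}(y)$ commute with the $x_i$ up to a scalar, and the $S_{kl}(x)$ with the $y_j$. So the ideal they generate is compatible with the triangular decomposition, and $Z'\simeq U^-\otimes\cT_W[\eps^{-1}]\otimes U^+$. This proves injectivity.

Let $C=\{a\in\cN^+\,|\,[a,Z]\subset\hbar Z\}$. The first formula shows that $x_i\in C$. Since $Z\cN^+\subset Z$, we have $CZ\subset Z$, so $C$ is a subalgebra. It is stable under $\hbar^{-1}[-,-]$ by the Jacobi identity. Hence $C=\cN^+$.

In the same way, $[\cN^-,Z]\subset\hbar Z$. Clearly $\cT_WZ\subset Z$ and $[\cT_W,Z]\subset\hbar Z$. The remaining statements follow. \hfill\qed\medskip

For $p\in N^-\times N^+$, let $Z_p$ be the completion of $Z(W,c)$ at the maximal ideal defined by $p$ and $\xi=\eps=0$. It is quasi-commutative, and $\bar Z_p$ is a power series ring in $\dim\g$ variables. By Proposition \ref{prop:inner}, $Z_p$ is a $U$-module algebra.

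\section{Classification of quantum homogeneous spaces} \label{s4}

We first complete the moment map by its Cartan part. We then show that it embeds any quantum homogeneous space in one of the $Z_p$, and we describe the possible images.

\subsection{Quantum homogeneous germs}

As in \cite{EK,EEM}, we work with formal homogeneous spaces.

\begin{definition}
{\it A quantum homogeneous germ is a quasi-commutative $U$-module algebra $A$, such that $\bar A$ is a power series ring and $\g$ spans the tangent space $T_p$ at the closed point. It is generic if $T_p=\operatorname{Im}(\pi_p)+\ft\cdot p$.}
\end{definition}

By Remark \ref{rem:generic}, an equivariant quantization of a homogeneous space $X=G/K$ has generic germs at all points of the dense open set $X^0$.

\subsection{The Cartan part of the moment map}

Let $A$ be a generic germ. Let $W(A)$ be the set of all $(\mu,\gamma)\in\ft_R\oplus\ft_R$ for which there exists $\xi\in A$ such that
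\begin{equation}\label{xi}
[\xi,a]=\hbar\mu(a)\quad(a\in A),\qquad h(\xi)=(h,\gamma)\quad(h\in\ft).
\end{equation}

\begin{proposition}\label{prop:toral}
1) $W(A)$ is a Lagrangian direct summand. For $w\in W(A)$, the element $\xi=\xi(w)$ is unique up to addition of an element of $R$.

2) Take $\xi(w)$ in the maximal ideal. A nonzero normal element of type $w$ exists iff $w\in W(A)$, and it then belongs to $Re^{\xi(w)}$.
\end{proposition}

{\em Proof.} Let us first describe $\bar A$. The bivector $\pi$ is preserved by $\ft$ and by the Hamiltonian vector fields, which together are transitive. So $\pi$ has constant rank, and $\ft$ is transitive on the space of leaves. Write $\ft=\ft'\oplus\ft''$, where $\ft''$ is the kernel of this action. Then
$$
\bar A=\bar A^{\ft'}[[u_1,\ldots,u_k]],
$$
where $\bar A^{\ft'}$ is symplectic, the $u_j$ are Casimir functions, and $\ft'$ is spanned by the $\partial/\partial u_j$.

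Each $h\in\ft''$ is equal to $X_{\xi_h}$ for some $\xi_h\in\bar A^{\ft'}$. For $h'\in\ft$, the function $h'(\xi_h)$ is a Casimir of $\bar A^{\ft'}$, hence a constant. So the $u_j$ and the $\xi_h$ solve the classical limit of (\ref{xi}) for $r$ linearly independent pairs $(\mu,\gamma)$.

Consider now a pair $(v,\varphi)$, where $v$ is a Poisson vector field and $\varphi:\ft\to\bar A$ is linear, with
\begin{equation}\label{toralcocycle}
[h,v]=X_{\varphi(h)},\qquad h(\varphi(h'))=h'(\varphi(h)).
\end{equation}
We claim that $v=X_f-\mu$ and $\varphi(h)=h(f)-(h,\gamma)$, for some $f\in\bar A$ and $\mu,\gamma\in\ft$.

To see this, we subtract such pairs in three steps. By the Poincar\'e lemma in the variables $u_j$, we may assume that $\varphi(\ft')=0$. Then $v$ and all the $\varphi(h)$ are $\ft'$-invariant. The $v(u_j)$ are invariant Casimirs, hence constants, so after subtracting an element of $\ft'$ we have $v=X_f$ with $f\in\bar A^{\ft'}$. We may thus assume that $v=0$. Then each $\varphi(h)$ is an invariant Casimir, hence a constant. This proves the claim.

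Suppose that $(\mu,\gamma,\xi)$ is such that the derivation $D=\hbar^{-1}[\xi,-]-\mu$ and the map $\phi(h)=h(\xi)-(h,\gamma)$ are divisible by $\eps^n$. We have $[h,D]=\hbar^{-1}[\phi(h),-]$ and $h\phi(h')=h'\phi(h)$. So the reduction of $\eps^{-n}(D,\phi)$ satisfies (\ref{toralcocycle}). By the claim, a correction of $(\mu,\gamma,\xi)$ of order $\eps^n$ makes $(D,\phi)$ divisible by $\eps^{n+1}$. Hence all classical solutions lift, and $W(A)$ contains a direct summand of rank $r$.

For two solutions of (\ref{xi}), we have $\hbar(\mu,\gamma')=[\xi,\xi']=-\hbar(\mu',\gamma)$. So $W(A)$ is isotropic, and it coincides with this summand. A central $\ft$-invariant element of $A$ is constant modulo $\eps$, so by induction it lies in $R$. This proves 1).

For $w'\in W(A)$, the unit $e^{\xi(w')}$ is normal of type $w'$. So if $u\neq0$ is normal of type $w$, Lemma \ref{lem:normal} gives $w\in W(A)^\perp=W(A)$. Then $ue^{-\xi(w)}$ is central and invariant, which proves 2). \hfill\qed\medskip

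\subsection{The classification theorem}

\begin{definition}
{\it A quantum orbit in $Z_p$ is a $\ft$-stable ideal $I$, such that $Z_p/I$ is torsion free and its reduction is the function ring of the formal $\g$-orbit of $p$.}
\end{definition}

Let $\chi\in\Hom_R(W,\eps R)$. The substitution $\xi\mapsto\xi+\chi$ identifies $Z(W,c)$ with $Z(W,c')$, where $c'_{ij}=c_{ij}e^{\chi(w_{ij})}$. We call these identifications \emph{shifts}.

\begin{theorem}\label{thm:class}
The assignment $(W,c,p,I)\mapsto Z(W,c)_p/I$ induces a bijection between

(a) the quadruples formed by a datum $(W,c)$, a point $p\in N^-\times N^+$ and a quantum orbit $I\subset Z(W,c)_p$, up to shifts, and

(b) the isomorphism classes of generic quantum homogeneous germs.

\noindent The point $p$ and the reduction $(W_0,c_0)$ of $(W,c)$ modulo $\eps$ depend only on the classical limit of the germ.
\end{theorem}

{\em Proof.} A quantum orbit is $U$-stable by (\ref{inner}). The quotient is a homogeneous germ, and it is generic by the argument of Remark \ref{rem:generic}.

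Conversely, let $A$ be a generic germ. The description of $\bar A$ given above shows that Theorem \ref{thm:moment} applies. It provides $x_i,y_i\in A$ satisfying (\ref{rels}). Set $W=W(A)$, and choose $\xi(w)$ in the maximal ideal, linearly in $w$. By Proposition \ref{prop:toral}, we have $z_{ij}=c_{ij}e^{\xi(w_{ij})}$ for a unique matrix $c$, and $(W,c)$ is a datum.

All the relations of $Z'$ therefore hold in $A[\eps^{-1}]$. As $A$ is stable under $\hbar^{-1}[-,-]$, we obtain a morphism $Z(W,c)\to A$. It extends to a morphism $Z_p\to A$ for a unique $p$, and this morphism is $U$-linear by (\ref{inner}).

Let us show that it is surjective. Let $B\subset\bar A$ be the image of $\bar Z_p$, and let $L\subset T_p^*$ be the span of the differentials of the elements of $B$. It suffices to prove that $L=T_p^*$. The $B$-module spanned by $\ft$ and the $X_b$, $b\in B$, is a Lie algebra containing the $e_i,f_i$. So it contains the image of $\g$, and
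$$
T_p=\pi_p(L)+\ft\cdot p .
$$
Up to constants, $B$ contains the functions $\xi_h$ ($h\in\ft''$) and $u_j$. The first ones give $\ft''\cdot p\subset\pi_p(L)$. Since $T_p=\operatorname{Im}(\pi_p)\oplus\ft'\cdot p$, we get $\pi_p(L)=\operatorname{Im}(\pi_p)$. The second ones give $\operatorname{Ker}(\pi_p)\subset L$. So $L=T_p^*$. The kernel of $Z_p\to A$ is then a quantum orbit.

The only choice in this construction is that of $\xi$, which is unique up to a shift. If $A=Z(W,c)_p/I$, then the images of $x_i,y_i$ form the moment map of $A$, by uniqueness. Moreover $W\subset W(A)$, so $W=W(A)$. Hence the two constructions are inverse to each other.

Finally, the reductions of $x_i,y_i$ are determined by the classical limit, by the uniqueness in Lemma \ref{lem:van}. Their iterated Poisson brackets determine $p$ and $c_0$. The space $W_0$ is defined by the classical limit of (\ref{xi}). \hfill\qed\medskip

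\subsection{Quantum orbits}

Fix $(W,c)$ and $p$. Let $\fk\subset\g$ be the stabilizer of $p$, and let $H^\cdot(\fk)$ be its cohomology with trivial coefficients.

\begin{theorem}\label{thm:orbits}
1) There is a quasi-commutative algebra $\cS$, such that the quantum orbits in $Z_p$ correspond bijectively to the $R$-algebra morphisms $\cS\to R$. Its reduction is a power series ring in $\dim\fk$ variables, whose bivector vanishes at the origin and has linear part $\fk$.

2) The set of quantum orbits embeds (noncanonically) in $H^1(\fk)\otimes\eps R$. If $H^2(\fk)=0$, this embedding is a bijection.
\end{theorem}

{\em Proof.} Set $\cO=\bar Z_p$, and let $X$ be the formal orbit of $p$.

{\em The conormal Lie algebra.} Let $\fa=\Omega^1_\cO\oplus(\cO\otimes\ft)$ be the Lie algebroid with brackets $[df,dg]=d\{f,g\}$, $[h,df]=d(hf)$ and anchor $df\mapsto X_f$, $h\mapsto h$. For $(\mu,\gamma)\in W_0$, the sections $d\xi(\mu,\gamma)-\mu$ are central and have zero anchor. They span a subbundle of rank $r$. The quotient $\fb$ is a Lie algebroid of rank $\dim\g$. We claim that
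$$
e_i\mapsto(dx_i-x_i\alpha_i)/2d_i,\qquad f_i\mapsto(dy_i-y_i\alpha_i)/2d_i,\qquad h\mapsto h
$$
defines a Lie algebra morphism $\g\to\fb$.

Indeed, (\ref{id1}) and (\ref{id2}) hold, with the same proof, in the completed crossed product of $Z_p\otimes Z_p^{\rm op}$ by $\hbar\ft$, where $\ell,\rho$ now denote the two inclusions of $Z_p$. In the reduction of this algebra, let $J$ be the ideal generated by the $\ell(f)-\rho(f)$ and by $\hbar\ft$. It is stable under the Poisson bracket, and $J/J^2=\fa$. The classes of $\theta_iE_i,\theta_iF_i$ are $dx_i-x_i\alpha_i$ and $dy_i-y_i\alpha_i$. On $J/J^2$, a $q$-commutator divided by $\hbar$ induces the Lie bracket. Since the Serre polynomials are iterated $q$-commutators, (\ref{id1}) gives the classical Serre relations. The right side of (\ref{id2}) has class $z_{ij}(d\xi(w_{ij})-\alpha_i-\alpha_j)$, which vanishes in $\fb$. So (\ref{id2}) gives $[e_i,f_j]=\delta_{ij}\alpha_i/d_i$, and the claim follows.

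The $\cO$-span of the image of $\g$ is a Lie subalgebra containing $\ft$, the $dx_i$ and the $dy_i$. It then contains the $d\xi(w)$ and the differentials of all Poisson polynomials in the $x_i,y_i$, so it is equal to $\fb$. Thus $\fb=\cO\otimes\g$. In particular,
$$
T_pX=\operatorname{Im}(\pi_p)+\ft\cdot p,
$$
and $\fk$ is the kernel of the anchor of $\fb$ at $p$.

Let $N^*$ be the conormal space of $X$ at $p$, with the bracket induced by $\{-,-\}$. It maps to this kernel by a Lie algebra morphism. The map is injective, because $d\xi(0,\gamma)$ vanishes on $\ft\cdot p$ only if $\gamma=0$. Comparing dimensions, we get $N^*\simeq\fk$.

{\em The slice.} Let $\ft'$ be a complement to the first projection of $W_0$. Adjoin to $Z_p$ commuting formal variables $P_h$, linear in $h\in\ft'$, with $[P_h,a]=\hbar h(a)$. Denote the resulting algebra by $\tilde Z$. Extend the action of $\ft$ by $h(P_{h'})=0$, and let $\partial_\gamma$ be the $Z_p$-linear derivation such that $\partial_\gamma(P_h)=(h,\gamma)$. Then
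$$
\hbar^{-1}[P_h,-]=h,\qquad\hbar^{-1}[\xi(\mu,\gamma),-]=\mu-\partial_\gamma .
$$
Since $W_0$ is Lagrangian, the $R$-span of these derivations contains $\ft$ and all the $\partial_\gamma$.

This has two consequences. First, the symplectic leaf through the closed point is $X\times\ft'^*$, and its conormal Lie algebra is $N^*$. Second, each ideal of $\tilde Z$ with torsion free quotient is stable under $\ft$ and the $\partial_\gamma$, so it has the form $I[[P]]$ for a $\ft$-stable ideal $I\subset Z_p$. Hence quantum orbits correspond to the torsion free quotients of $\tilde Z$ which reduce to this leaf.

We now apply the quantum form of Weinstein's splitting theorem. If $a,b\in\tilde Z$ lift a pair of Darboux coordinates, then the derivation $\hbar^{-1}[a,-]$ is surjective. So $b$ can be corrected to satisfy $[a,b]=\hbar$, and $\tilde Z$ is the completed tensor product of the Weyl algebra on $a,b$ with its centralizer. Repeating this, we write $\tilde Z$ as the product of a formal Weyl algebra and of an algebra $\cS$ quantizing the transverse slice. The torsion free quotients of $\tilde Z$ correspond to those of $\cS$. This proves 1).

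{\em The equations.} Let $s_1,\ldots,s_n\in\cS$ lift coordinates on the slice. Write $\hbar^{-1}[s_a,s_b]=P_{ab}(s)$ as a series of ordered monomials. The morphisms $\cS\to R$ are the solutions $\chi\in(\eps R)^n$ of the equations $P_{ab}(\chi)=0$.

Let $\chi$ be a solution modulo $\eps^k$, $k\geq1$. Shifting the $s_a$, we may assume that $\chi=0$. Write $P_{ab}(0)\equiv\eps^k\omega_{ab}$ modulo $\eps^{k+1}$. When a nonconstant monomial is reordered, its constant term is divisible by $\hbar\eps^k$. So the constant term of the Jacobi identity says that $\omega$ is a $2$-cocycle of $\fk$. Adding $\eps^k\chi'$ to $\chi$, with $\chi'\in\fk^*$, changes $\omega$ by $\chi'([-,-])$. Hence $\chi$ extends to a solution modulo $\eps^{k+1}$ iff the class of $\omega$ in $H^2(\fk)$ is zero, and the extensions then form a torsor under $H^1(\fk)$. This proves 2). \hfill\qed\medskip

\begin{corollary}\label{cor:ss}
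Let $X$ be a formal orbit in the classical limit of $Z(W_0,c_0)$, with stabilizer $\fk$ such that $H^2(\fk)=0$. The equivariant quantizations of $X$ are parametrized, up to shifts, by the deformations $(W,c)$ of $(W_0,c_0)$, together with an element of $H^1(\fk)\otimes\eps R$. If $\fk$ is semisimple or zero, they are parametrized by the deformations $(W,c)$ alone.
\end{corollary}

\section{Rationality of the moment map} \label{s5}

The elements $x_i,y_i$ were constructed as infinite series. We now show that they are ratios of $U$-finite elements, which allows us to give $q$ a numerical value.

\subsection{The rationality theorem}

A $U$-module is called locally finite if it is a sum of submodules of finite rank over $R$.

\begin{theorem}\label{thm:rat}
Let $A$ be a generic quantum homogeneous germ of dimension $n$. Let $B\subset A$ be a locally finite $U$-stable subalgebra, whose image in $\bar A$ contains $n$ algebraically independent elements. Then $B$ is an Ore domain, and $x_i,y_i\in\Frac(B)$.
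\end{theorem}

{\em Proof.} Let $\zeta\in\ft$ be the sum of the positive roots, so that $(\zeta,\alpha_i)=2d_i$. Form the algebra $A[s]$, where $s$ has weight $0$ and $sa=K_{-\zeta}(a)s$. If $z_{ij}\neq0$, then $d_i=d_j$, so $z_{ij}$ commutes with $s$. Hence (\ref{rels}) holds in $A[s]$, and $U$ acts on it by (\ref{inner}). We have
$$
\theta_iE_i(x_i^ks)=(1-q^{2d_i(k-1)})x_i^{k+1}s,\qquad\theta_iF_i(y_i^ks)=(1-q^{2d_i(1-k)})y_i^{k+1}s .
$$
So $E_i^2s=F_i^2s=0$ for all $i$. The module $V\subset As$ generated by $s$ is therefore integrable, and hence of finite rank (\cite{L}, Sections 3.5 and 6.3). It contains the $x_is$ and the $y_is$.

\begin{lemma}\label{lem:growth}
There is a constant $C$ with the following property. For $j\geq0$ and $k\geq1$, any submodule $M\subset As^j$ of finite rank, whose highest weights have norm at most $k$, has rank at most $Ck^n$.
\end{lemma}

{\em Proof of Lemma.} The saturation of $M$ in $As^j$ is free of the same rank. Its reduction is a $\g$-submodule $\bar M\subset\bar As^j$ with the same character. Let $G$ be simply connected. For $f\in\bar M$, set $\phi_f(g)=(gf)(p)$, where $s$ is evaluated at $1$. The map $f\mapsto\phi_f\in\CC[G]$ is injective, because $\g$ acts on $\bar As^j$ by first order operators whose symbols span $T_p$.

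All the $\phi_f$ are semi-invariant, with the same character, under left translations by the stabilizer $\fk$. Fix an $n$-dimensional subvariety $Y\subset G$, smooth at $1$ and transversal to $\fk$. Then $\phi_f$ is determined by its restriction to $Y$. The $\phi_f$ are polynomials of degree $O(k)$ in fixed generators of $\CC[G]$, so these restrictions span a space of dimension $O(k^n)$. \hfill\qed\medskip

{\em End of proof of Theorem \ref{thm:rat}.} By the case $j=0$ of the lemma, the finitely generated subalgebras of $B[\eps^{-1}]$ have polynomial growth. So this domain contains no free algebra on two generators, and is therefore an Ore domain. Set $Q=\Frac(B)\subset\Frac(A)$. It is stable under $K=K_i$ and $E=E_i$.

We treat $x=x_i$; the case of $y_i$ is the same, with $-d_i$ in place of $d_i$. Let $B_0\subset B$ be a submodule of finite rank, containing $1$ and $n$ elements with algebraically independent reductions. The module $B_0^kV^k$ contains $\sum_{l=0}^kB_0^kx^ls^k$. If the powers of $x$ were left linearly independent over $Q$, its rank would be at least $(k+1)\binom{k+n}{n}$. Its highest weights have norm $O(k)$, so this contradicts Lemma \ref{lem:growth}.

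Let $x^N+bx^{N-1}+\cdots=0$ be the monic relation of least degree with coefficients in $Q$. Applying $K$, we find $K(b)=q^{2d_i}b$. For $a\in Q$, we have $xa=K(a)x+\theta_iE(a)$. Multiply the relation by $a$ on the right, and subtract its left multiple by $K^N(a)$. The result has lower degree, so its coefficients vanish. The coefficient of $x^{N-1}$ gives
$$
\theta_i(N)E(a')+ba'-K(a')b=0,\qquad a'=K^{N-1}(a),\quad(N)=\sum_{l=0}^{N-1}q^{2d_il}.
$$
So $u=x+b/(N)$ satisfies $ua=K(a)u$ for all $a\in Q$, and $K(u)=q^{2d_i}u$.

Suppose that $u\neq0$. Then the minimal relation of $u$, which has degree $N$, has a nonzero constant term $b_0\in Q$. By minimality, $b_0a=K^N(a)b_0$ for all $a\in Q$, and $K(b_0)=q^{2d_iN}b_0$. Taking $a=b_0$ gives $b_0^2=q^{2d_iN^2}b_0^2$, a contradiction. So $u=0$, and $x\in Q$. \hfill\qed\medskip

\subsection{Coideal subalgebras of $\cO_q(G)$}

\begin{corollary}\label{cor:coideal}
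Let $q\in\CC$ be transcendental. Let $B\subset\cO_q(G)$ be a finitely generated subalgebra, stable under the action of $U_q(\g)$ by right translations. Then there exist unique $x_i,y_i\in\Frac(B)$ of weights $\alpha_i,-\alpha_i$, such that this action is given by (\ref{inner}). They satisfy (\ref{rels}), and the nonzero $z_{ij}$ define a generalized Belavin-Drinfeld triple.
\end{corollary}

{\em Proof.} The arguments of Section \ref{s1} apply at any $q$ which is not a root of unity, so only existence has to be proved.

The algebra $B$ is generated by a finite dimensional submodule, so it is defined over a finitely generated subfield $k\subset\CC$ containing $q$. By Puiseux's theorem, for some $m$ there is an embedding $k\subset\CC((\eps))$ taking $q$ to $e^{\eps^m}$. Let $\cO_R(G)$ be the algebra of matrix coefficients of the $U$-modules which are free of finite rank over $R$. It is commutative modulo $\hbar$, with reduction $\CC[G]$. Let $B_R$ be its intersection with the scalar extension of $B$ to $\CC((\eps))$. Then $[B_R,B_R]\subset\hbar B_R$, and $\bar B_R$ is a $G$-stable subalgebra of $\CC[G]$.

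The fraction field of $\bar B_R$ is $\CC(G/K)$ for a closed subgroup $K$, and $\bar B_R\subset\CC[G/K]$. So for a suitable $f$, the ring $\bar B_R[f^{-1}]$ is the function ring of an affine open subset of $G/K$. Invert a lift of $f$ in each $B_R/\eps^jB_R$ and pass to the limit. Skew derivations extend uniquely to localizations, so we obtain an equivariant quantization of this open set. Its germ at a point of $X^0$ is generic and contains $B_R$. Theorem \ref{thm:rat} now gives $x_i,y_i\in\Frac(B_R)$.

Write $x_i=a^{-1}b=b'a'^{-1}$, where $a,b,a',b'$ are weight vectors. The required property amounts to the equations $ab'=ba'$ and
$$
bga'-aK_i(g)b'=\theta_iaE_i(g)a',
$$
where $g$ runs over generators of $B$, together with $a,a'\neq0$. This is a finite system of polynomial equations and inequations over $k$. It has a solution in $\CC((\eps))$, so by the Nullstellensatz it has one in $\CC$. The same argument applies to $y_i$. \hfill\qed\medskip

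\section{Relation with \cite{Dr,Ka} and \cite{EEM}} \label{s6}

The comparisons in this section are not used in the proofs above.

\subsection{Lagrangian subalgebras}

At a point $p$ of a Poisson $\g$-space, the Lagrangian subalgebra of \cite{Dr,Lu2} consists of the pairs $(a,\eta)\in\g\oplus\g^*$ such that, for some function $f$, one has $a\cdot p=X_f(p)$ and $\eta(b)=(bf)(p)$ for all $b\in\g$. We identify the double with $\g\oplus\g$. The subalgebra $\g$ is embedded diagonally, and $(b,-)\in\g^*$ is sent to $(b_0+2b_-,-b_0-2b_+)$, where $b=b_-+b_0+b_+$ is the triangular decomposition.

Let $p$ be the origin in the classical limit of $Z(W_0,c_0)$. Taking $f=\xi(\mu,\gamma)$, $x_i$ and $y_j$, and using Remark \ref{rem:generic}, we obtain nonzero multiples of
$$
(\mu+\gamma,\mu-\gamma),\qquad\Big(e_i,\sum_j(c_0)_{ij}e_j\Big),\qquad\Big(\sum_i(c_0)_{ij}f_i,f_j\Big).
$$
These elements generate the subalgebra attached in \cite{Ka,EL} to the triple and to $W_0$. By \cite{Ka}, every Lagrangian subalgebra of $\g\oplus\g$ is $(G\times G)$-conjugate to one of these. So the data $(W,c)$ are the $R$-points of the classical parameter space.

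\subsection{Dressing orbits}

Let $W=\ft_R\oplus0$ and let $c$ be the identity matrix. Then $x_i\mapsto\theta_iE_i$, $y_i\mapsto\theta_iF_i$, $\xi(\mu,0)\mapsto\hbar\mu$ identifies the completion of $Z(W,c)$ at the origin with the algebra $\CC[[G^*]]_\hbar$ of \cite{EEM}. Varying $p$ and the constant invertible diagonal matrix $c$, we obtain the completions at the other points of $G^*$.

More generally, suppose that the support of $c_0$ is the graph of an automorphism $\tau$ of the Dynkin diagram. The $w_{i,\tau i}$ then form a basis of $W_0$. In any deformation $(W,c)$, the $c_{i,\tau i}$ are nonzero, so $W=W_0\otimes R$ and the other entries of $c$ vanish. There is then a unique shift taking $c$ to $c_0$. Theorem \ref{thm:class} therefore gives:

\begin{corollary}
Every equivariant quantization of a generic germ of a dressing orbit is a quotient of the corresponding completion of the quantized function algebra of $G^*$.
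\end{corollary}

For the quantizations of $G/L$ defined by dynamical twists, such a presentation is given in \cite{EEM}, Section 7. The corollary shows that it does not depend on the method of quantization, and that it holds for orbits with nonreductive stabilizers as well.

In the same situation, let $\fk$ be reductive with a center of dimension at most one. Corollary \ref{cor:ss} then gives a unique quantization if the center is zero, and a one-parameter family otherwise. This agrees with the results of \cite{DNTY} on symmetric spaces.

\begin{thebibliography}{DNTY}

\bibitem[DC]{DC} K. De Commer, {\it Representation theory of quantized enveloping algebras with interpolating real structure}, SIGMA 9 (2013), 081.

\bibitem[DCN]{DCN} K. De Commer, S. Neshveyev, {\it Quantum flag manifolds as quotients of degenerate quantized universal enveloping algebras}, arXiv:1402.4249.

\bibitem[DNTY]{DNTY} K. De Commer, S. Neshveyev, L. Tuset, M. Yamashita, {\it Comparison of quantizations of symmetric spaces: cyclotomic Knizhnik-Zamolodchikov equations and Letzter-Kolb coideals}, Forum Math. Pi 11 (2023).

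\bibitem[DP]{DP} C. De Concini, C. Procesi, {\it Quantum groups}, Lecture Notes in Math. 1565, Springer, 1993, 31--140.

\bibitem[DGS]{DGS} J. Donin, D. Gurevich, S. Shnider, {\it Double quantization on some orbits in the coadjoint representations of simple Lie groups}, Comm. Math. Phys. 204 (1999), 39--60.

\bibitem[DO]{DO} J. Donin, V. Ostapenko, {\it Equivariant quantization on quotients of simple Lie groups by reductive subgroups of maximal rank}, math/0210188.

\bibitem[Dr]{Dr} V. Drinfeld, {\it On Poisson homogeneous spaces of Poisson-Lie groups}, Theoret. and Math. Phys. 95 (1993), 524--525.

\bibitem[EE]{EE} B. Enriquez, P. Etingof, {\it Quantization of classical dynamical $r$-matrices with nonabelian base}, math/0311224.

\bibitem[EEM]{EEM} B. Enriquez, P. Etingof, I. Marshall, {\it Quantization of some Poisson-Lie dynamical $r$-matrices and Poisson homogeneous spaces}, Contemp. Math. 433 (2007), 135--175.

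\bibitem[EK]{EK} P. Etingof, D. Kazhdan, {\it Quantization of Poisson algebraic groups and Poisson homogeneous spaces}, q-alg/9510020.

\bibitem[ESS]{ESS} P. Etingof, T. Schedler, O. Schiffmann, {\it Explicit quantization of dynamical $r$-matrices for finite dimensional semisimple Lie algebras}, J. Amer. Math. Soc. 13 (2000), 595--609.

\bibitem[EL]{EL} S. Evens, J.-H. Lu, {\it On the variety of Lagrangian subalgebras, II}, math/0409236.

\bibitem[Ho1]{Ho1} M. Hoshino, {\it Polynomial families of quantum semisimple coadjoint orbits via deformed quantum enveloping algebras}, Comm. Math. Phys. 406 (2025).

\bibitem[Ho2]{Ho2} M. Hoshino, {\it Semisimple module categories with fusion rules of the compact flag manifold type}, arXiv:2510.12057.

\bibitem[Jo]{Jo} D. A. Jordan, {\it Skew derivations of quantum tori and quantum affine spaces}, arXiv:2405.10848.

\bibitem[Ka]{Ka} E. Karolinsky, {\it A classification of Poisson homogeneous spaces of complex reductive Poisson-Lie groups}, math/9901073.

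\bibitem[KST]{KST} E. Karolinsky, A. Stolin, V. Tarasov, {\it Equivariant quantization of Poisson homogeneous spaces and Kostant's problem}, arXiv:0908.0349.

\bibitem[Lu1]{Lu1} J.-H. Lu, {\it Moment maps at the quantum level}, Comm. Math. Phys. 157 (1993), 389--404.

\bibitem[Lu2]{Lu2} J.-H. Lu, {\it Poisson homogeneous spaces and Lie algebroids associated to Poisson actions}, Duke Math. J. 86 (1997), 261--304.

\bibitem[L]{L} G. Lusztig, {\it Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Ma]{Ma} A. Masuoka, {\it Abelian and non-abelian second cohomologies of quantized enveloping algebras}, arXiv:0708.1982.

\bibitem[Sa]{Sa} P. Safronov, {\it A categorical approach to quantum moment maps}, arXiv:1901.09031.

\end{thebibliography}

\end{document}
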